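\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\renewcommand{\o}{{\mathcal O}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\qtq}[1]{\quad\mbox{#1}\quad}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\ud}{\operatorname{ud}}
\newcommand{\rdown}[1]{\lfloor{#1}\rfloor}

\begin{document}

\title{Seifert $G_m$-bundles and homogeneous units}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Seifert's circle fibrations of 3--manifolds \cite{seif} were carried over to
complex geometry by Orlik and Wagreich \cite{or-wa}, with ${\mathbb C}^*$ in
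place of the circle. Koll\'ar \cite{kol} developed the following algebraic
version, over an arbitrary field $k$.

\begin{defn}\label{seif.defn}
Let $X$ and $Y$ be normal varieties or normal algebraic spaces, and let $G_m$
act on $Y$. An affine, $G_m$-invariant morphism $f:Y\to X$ is a
{\it Seifert $G_m$-bundle} if there are positive integers $m(x)$ such that
\begin{enumerate}
\item for every point $x\in X$, closed or not, $Y_x:=\red f^{-1}(x)$ is
equivariantly isomorphic to $G_m/\mu_{m(x)}$ over $k(x)$, and
\item $m(x)=1$ on a dense open subset of $X$.
\end{enumerate}
One calls $m(x)$ the {\it multiplicity} of $Y_x$.
\end{defn}

The main theorem of \cite{kol}, recalled in (\ref{main.thm}), says in effect
that these bundles correspond to $\q$-Cartier $\q$-divisors on $X$ modulo
principal divisors, the multiplicity being the local Cartier index.
It extends the descriptions of normal graded rings in
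\cite{dolgachev, pinkham, demazure, fl-za}. For a recent application see
\cite[Sec.2.6]{abb}, and for families of such bundles see \cite{pan}.

The proof in \cite[(10--11)]{kol} compares each eigensheaf of $f_*\o_Y$ with a
reflexive power of the first one, bounds the difference, and obtains a finite
birational map onto $Y$. For the converse it sorts the summands of a fiber by a
lemma on products of torsion free sheaves. Another approach, used over curves
in \cite[3.2]{fl-za}, writes the divisor of an eigenfunction on $Y$ in terms of
a pull back from $X$. This needs the invariant prime divisors of $Y$ and their
multiplicities.

The aim of this note is to prove the full theorem without any of these steps.
If $u$ is an invertible eigenfunction of degree $m>0$ and $a$ is a rational
eigenfunction of degree $j$, then
$$
a^mu^{-j}
$$
is a rational function on the base. Its value at $x$ tells whether a regular
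$a$ vanishes on $Y_x$, which computes the fibers (\ref{fiber.lem}). Its poles
tell whether $a$ is regular, which computes $Y$ (\ref{ring.lem}). The same two
lemmas give both directions of the theorem. The argument also covers three
points that are left implicit in \cite{kol}: the invariant functions come from
$X$, the models are normal and of finite type, and the classifying data are
unique.

The individual devices have been used before, and our contribution is the
reduction of the whole theorem to them. Lifting a unit from a fiber, and so
obtaining an invertible eigensheaf, is the first step of Koll\'ar's proof. Over
curves, the formula we use for the $\q$-divisor and the relation between units
and its principal multiples are in \cite[Rems.3.7 and 4.5]{fl-za}. Testing
regularity on an $m$th power is the usual way to normalize a cyclic cover, see
\cite[Sec.3]{es-vi} and \cite{to-wa}, and passing to a cover to clear
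denominators goes back at least to \cite{pinkham}. Lemma \ref{fiber.lem} is a
variant of the standard description of graded rings whose nonzero homogeneous
elements are all invertible, cf.\ \cite{go-wa}.

Section 1 derives the theorem for varieties from the two lemmas, which are
proved in section 2. Algebraic spaces are treated in section 3.

\section{Seifert $G_m$-bundles and $\q$-divisors}

\begin{notation}
Varieties and algebraic spaces are integral, quasi separated and of finite type
over $k$. We write $K$ for the function field of $X$.

For an affine morphism $f:Y\to X$, a $G_m$-action on $Y$ over $X$ is the same
as a $\z$-grading of the $\o_X$-algebra $f_*\o_Y$. We put the
$\lambda^j$-eigensheaf in degree $j$. Over a field $\kappa$, the orbit
$G_m/\mu_m$ has coordinate ring $\kappa[u^{\pm1}]$ with $\deg u=m$, in every
characteristic.

The degrees of the homogeneous units of a $\z$-graded ring $A$ form a subgroup
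$$
\ud(A)\subset \z.
$$
For a graded sheaf $\A$, its piece of degree $j$ is $\A_j$ and its stalk at $x$
is $\A_{(x)}$.
\end{notation}

\begin{defn}\label{model.defn}
Let $L$ be a reflexive sheaf of rank 1 on $X$, with reflexive powers $L^{[j]}$.
Let $\Delta=\sum s_iD_i$ be a finite sum, where the $D_i$ are distinct prime
divisors and the $s_i$ are rational with $0<s_i<1$. Set
$$
S(L,\Delta):=\textstyle{\bigoplus_{j\in\z}}\,L^{[j]}\bigl(\rdown{j\Delta}\bigr)
\qtq{and} Y(L,\Delta):=\spec_X S(L,\Delta).
$$
The multiplication comes from the tensor product and the grading is by $j$.
\end{defn}

\begin{thm}\cite[Thm.7]{kol}\label{main.thm}
Let $X$ be a normal variety or a normal algebraic space.
\begin{enumerate}
\item Each Seifert $G_m$-bundle over $X$ is equivariantly isomorphic over $X$
to some $Y(L,\Delta)$. It determines $\Delta$, and it determines $L$ up to
isomorphism.
\item $Y(L,\Delta)\to X$ is a Seifert $G_m$-bundle iff there is an $M>0$ such
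that $M\Delta$ is integral and $L^{[M]}(M\Delta)$ is locally free.
\item If so, $m(x)$ is the least $M>0$ for which these two conditions hold in a
neighborhood of $x$.
\end{enumerate}
\end{thm}

\begin{say}[Translation to $\q$-divisors]\label{qdiv.say}
Let $t$ be a variable of degree 1. For a $\q$-divisor $D$ on $X$ set
$$
S(D):=\textstyle{\bigoplus_{j\in\z}}\,\o_X\bigl(\rdown{jD}\bigr)\,t^j
\subset K[t^{\pm1}] \qtq{and} Y(D):=\spec_XS(D).
$$
We say that $D$ is {\it Cartier at $x$} if it equals the divisor of a rational
function near $x$; in particular it is then integral near $x$.

Every $L$ is isomorphic to $\o_X(E)$ for a Weil divisor $E$, and then
$S(L,\Delta)\cong S(D)$ with $D=E+\Delta$. Every $D$ arises this way, with
$E=\rdown{D}$. The two conditions on $M$ in (\ref{main.thm}) say exactly that
$MD$ is Cartier.

For $g\in K^*$ and $U\subset X$ open, the definition reads
$$
gt^j\in H^0\bigl(U,S(D)\bigr)\iff \ddiv g+jD\geq 0 \mbox{ on $U$.}
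\eqno{(\ref{qdiv.say}.1)}
$$
Applying this also to the inverse, we see that $gt^j$ is a unit over $U$ iff
$\ddiv g+jD=0$ on $U$. Hence
$$
\ud\bigl(S(D)_{(x)}\bigr)=\{j\in\z: \mbox{$jD$ is Cartier at $x$}\}.
\eqno{(\ref{qdiv.say}.2)}
$$
\end{say}

\begin{say}[Proof of (\ref{main.thm}) for varieties]\label{main.pf}
By (\ref{fiber.lem}) and (\ref{qdiv.say}.2), the reduced fiber of $Y(D)$ over
$x$ is $G_m/\mu_m$ iff $m$ is the least positive integer such that $mD$ is
Cartier at $x$. This is (3). If $Y(D)$ is a Seifert bundle, it also shows that
$D$ has a positive Cartier multiple near each point, hence on $X$ by quasi
compactness. Conversely, if $MD$ is Cartier for some $M>0$, then all reduced
fibers have the required form, $m(x)=1$ off the support of $D$, and $Y(D)$ is a
normal variety by (\ref{ring.lem}.2). This proves (2).

For (1), let $f:Y\to X$ be a Seifert bundle and $\A:=f_*\o_Y$. Since $Y$ is
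integral and $f$ is onto, $\A$ embeds in its generic stalk, which is a domain.
This stalk is therefore the ring of the reduced generic fiber, and we identify
it with $K[t^{\pm1}]$.

In particular $\o_X\subset \A_0\subset K$. If a local section $g$ of $\A_0$ had
a pole along a prime divisor with generic point $p$, then
$1=g^{-1}g\in \m_p\A_{(p)}$, and the fiber over $p$ would be empty. Thus
$\A_0=\o_X$.

By (\ref{fiber.lem}), $\A$ has a unit of degree $m(x)$ at $x$, hence near $x$.
Choosing finitely many such neighborhoods and taking powers, we get one $M>0$
such that $\A$ locally has a unit $u$ of degree $M$. There $\A_M=u\o_X$, so
$\A_M$ is a line bundle. View $t^M$ as a rational section of it, and set
$$
D:=\tfrac1M\ddiv(t^M).
$$
On an affine open set where $u$ is defined and invertible, $t^M=hu$ with
$h\in K^*$, and $D=\frac1M\ddiv h$. Thus $\A=S(D)$ by (\ref{ring.lem}.1).

Finally, an isomorphism of graded $\o_X$-algebras $S(D)\to S(D')$ is given at
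the generic point by $t\mapsto gt$ for some $g\in K^*$. By (\ref{qdiv.say}.1)
its image is $S(D-\ddiv g)$. A Weil divisor is determined by its subsheaf of
$K$, so comparing a degree that clears all denominators gives $D'=D-\ddiv g$.
Hence $D$ and $D'$ have the same fractional part and linearly equivalent round
downs. This is the uniqueness in (1).\qed
\end{say}

\begin{exmp}
Consider the basic example \cite[(12)]{kol}. Take positive integers $b,c,e$
with $b<c$ and $be\equiv 1 \bmod c$. Grade $k[s^{\pm1},z]$ by $\deg s=-c$ and
$\deg z=e$. The coordinate on the base is $y=s^ez^c$, the element
$t=z^bs^{(be-1)/c}$ has degree 1, and $u=s^{-1}$ is a unit of degree $c$.
Since $t^c=y^bu$, we read off $D=\frac{b}{c}\ddiv y$.
\end{exmp}

\begin{rem}
The generic point cannot be left out of (\ref{seif.defn}.1). Over an
algebraically closed field of characteristic $p$, the map
${\mathbb A}^1\times G_m\to{\mathbb A}^1$ given by $(y,\lambda)\mapsto y^p$ has
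reduced fiber $G_m$ over every closed point, but its sheaf of invariants has
rank $p$.
\end{rem}

\section{Homogeneous units}

The first lemma shows that the reduced fiber depends only on the degrees of the
units. It needs no normality or finiteness assumptions.

\begin{lem}\label{fiber.lem}
Let $A$ be a $\z$-graded ring such that $A_0$ is local, with maximal ideal $\m$
and residue field $\kappa$. Set $F:=A/\sqrt{\m A}$ and let $m>0$. Then
$F\cong\kappa[u^{\pm1}]$ with $\deg u=m$ iff $\ud(A)=m\z$.
\end{lem}

Proof. The radical of a homogeneous ideal is homogeneous, so $F$ is graded, and
$F_0=\kappa$. Lift a homogeneous unit of $F$ and its inverse to homogeneous
elements of $A$. Their product lies in $A_0\setminus\m$, so both are units.
Thus $\ud(A)=\ud(F)$, which gives the ``only if'' part.

Conversely, assume that $\ud(F)=m\z$ and pick a unit $u\in F_m$. If
$0\neq a\in F_j$ then $a^mu^{-j}\in\kappa$ is nonzero, because $F$ is reduced.
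So $a$ is a unit. Hence $m$ divides $j$ and $a\in\kappa u^{j/m}$.\qed
\medskip

The second lemma shows that one unit of positive degree determines a normal
graded ring.

\begin{lem}\label{ring.lem}
Let $R$ be a normal Noetherian domain with fraction field $K$. Given $h\in K^*$
and $m>0$, set $u:=t^m/h$ and $D:=\frac1m\ddiv h$. Let $S\subset K[t^{\pm1}]$
be the ring of sections of $S(D)$ over $\spec R$.
\begin{enumerate}
\item Let $A\subset K[t^{\pm1}]$ be a normal graded subring with fraction field
$K(t)$, such that $A_0=R$ and $u^{\pm1}\in A$. Then $A=S$.
\item $S$ is normal and finitely generated over $R$.
\end{enumerate}
\end{lem}

Proof. Let $a=gt^j$ with $g\in K^*$ and $j\in\z$. The element
$a^mu^{-j}=g^mh^j$ of $K$ has divisor $m(\ddiv g+jD)$. So, by
(\ref{qdiv.say}.1),
$$
a\in S\iff a^mu^{-j}\in R.
\eqno{(\ref{ring.lem}.3)}
$$
On the other hand, since $A$ is normal and $u$ is a unit of $A$,
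$$
a\in A\iff a^m\in A\iff a^mu^{-j}\in A_0=R.
$$
This proves (1).

By (\ref{ring.lem}.3), $u^{\pm1}\in S$. Thus $S$ is generated over $R$ by
$u^{\pm1}$ and the finite $R$-modules $S_1,\dots,S_{m-1}$. To see normality,
choose a root $r$ of $r^m=h$ in an algebraic closure of $K$, and let $R'$ be
the integral closure of $R$ in $K(r)$. Then $g^mh^j\in R$ iff $gr^j\in R'$.
As $a=gr^j\cdot(t/r)^j$, we can restate (\ref{ring.lem}.3) as
$$
S=K[t^{\pm1}]\cap R'\bigl[(t/r)^{\pm1}\bigr]\qtq{inside} K(r)(t).
$$
Both rings on the right are Laurent polynomial rings over integrally closed
domains. They are thus integrally closed, and so is their intersection.\qed

\section{Algebraic spaces}

\begin{say}[Proof of (\ref{main.thm}) for algebraic spaces]
The points of an algebraic space $X$ have residue fields, and $X$ has a dense
open subscheme \cite[Sec.II.6]{knutson}. So $K$, divisors and $S(D)$ make sense
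as before. Call an \'etale map $U\to X$ from an integral affine scheme a
{\it chart}; finitely many charts cover $X$. We check that charts can replace
affine open sets in (\ref{qdiv.say}--\ref{main.pf}).

First, a prime divisor pulls back to a reduced divisor on a chart. Thus
rounding down commutes with pull back and $S(D)|_U=S(D|_U)$. Normality, finite
type, local freeness and the integrality of a divisor can all be tested on
charts. The generic fiber of $Y(D)$ is dense over each chart, so $Y(D)$ is
irreducible.

Second, let $x'\in U$ lie over $x\in X$ and let $F$ be the graded ring of the
reduced fiber over $x$. Since $k(x')/k(x)$ is separable, the reduced fiber over
$x'$ has ring $F\otimes_{k(x)}k(x')$. Now $F\cong k(x)[u^{\pm1}]$ with
$\deg u=m$ iff
$$
\dim F_j=1 \mbox{ for $j\in m\z$},\quad F_j=0 \mbox{ for $j\notin m\z$},
\qtq{and} F_mF_{-m}\neq0.
$$
These conditions are insensitive to field extensions. So (\ref{seif.defn}.1),
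including the value of $m(x)$, can be tested on charts.

Third, for a Seifert bundle the inclusion $\A\subset K[t^{\pm1}]$ is obtained
on $X$ itself, as in (\ref{main.pf}). By flatness it gives
$\A(U)\subset k(U)[t^{\pm1}]$, with equality after tensoring with $k(U)$. Hence
$\A(U)$ is a normal domain with fraction field $k(U)(t)$, as required in
(\ref{ring.lem}.1).

Therefore the local steps of (\ref{main.pf}) apply on each chart. The global
steps are the choice of $t$, the definition of $D$ by a rational section of the
line bundle $\A_M$, and the uniqueness argument. They do not refer to a
covering and need no change.\qed
\end{say}

\end{document}
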